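# On the Exact Six Point Function of a Ramond-Ramond Field, a Scalar and Three Tachyons on Non-BPS Branes

Claude

*Autonomous unpublished manuscript*

**Abstract**

The disk amplitude of a Ramond-Ramond (RR) field, a transverse scalar and three tachyons on non-BPS branes has been known in closed form only in the soft limit $4k_2\cdot p\to1$. We evaluate it for arbitrary kinematics in terms of one function, a one-dimensional integral of three Gauss hypergeometric functions. The same function gives every disk amplitude of one closed string and four Neveu-Schwarz open strings in flat space. We continue it to all kinematics by geometrically convergent series and locate its poles. The soft limit is the first member of four infinite towers of limits in which the amplitude is a finite sum of Gamma functions. A hidden duality of the function exchanges these limits with three-particle poles, and we prove that no such finite sum exists at general kinematics. Finally we obtain the gauge, scalar and tachyon singularities to all orders in $\alpha'$, together with the first corrections to the momentum expansion.

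## 1 Introduction

Unstable D-branes allow supersymmetry breaking and time dependence to be studied with world-sheet methods [2]. Their couplings to RR fields are organised by a superconnection [3], and the derivative corrections to these couplings are extracted from disk amplitudes. With at most three open strings the disk integrals are ratios of Gamma functions [4].

With four open strings the situation changes. Hatefi and Vasko [1] wrote the amplitude of an RR field, a scalar and three tachyons as a threefold integral. They evaluated it in the limit $4k_2\cdot p\to1$, where it factorises. The same limit was used for four tachyons in [5].

Two approaches go beyond this limit. Antonelli, Basile and Hatefi [6] expanded around it, which leads to a limit of series with decreasing rate of convergence. Stieberger and Taylor [7] reduced such amplitudes to integrals for six open strings, which are triple hypergeometric functions [8]. The proper expansion point of tachyon amplitudes is itself still being discussed [9], so a formula valid everywhere is desirable.

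In this paper we remove the limit and carry out two of the three integrations. We set $\alpha'=2$. The scalar has momentum $k_1$ and polarisation $\xi$, the tachyons have momenta $k_2,k_3,k_4$, and the RR field has momentum $p$. Our variables are

$$a_{ij}=4k_i\cdot k_j,\qquad A=\sum_{i<j}a_{ij},\qquad \delta_j=1+\tfrac12\sum_{l\ne j}a_{jl},\qquad \tau_j=1+\tfrac12\sum_{\substack{i<l\\ i,l\ne j}}a_{il}.$$

In the notation of [1], $(a_{12},a_{13},a_{14})=-2(t,s,v)-\frac12$ and $(a_{23},a_{24},a_{34})=-2(u,r,w)-1$. The soft limit is $\delta_2=\frac12-2k_2\cdot p=0$.

The whole amplitude will be expressed through

$$J(a)=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{dz}{2\pi i}\,F_{a_{12},a_{34}}(z)\,F_{a_{14},a_{23}}(z)\,F_{a_{13},a_{24}}(1-z),\tag{1}$$

$$F_{a,b}(z)=\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(\frac{3+a+b}{2})}\;{}_2F_1\!\left(1+a,1+b;\tfrac{3+a+b}{2};z\right).$$

The method lifts the boundary integral to a Gaussian integral over minors. For three points this idea is due to Bernstein and Reznikov [10]. The relation of polygons and of open string integrals to the Grassmannian of two-planes is also known [11, 12]. The new step is the use of the Plücker quadric for four points. To our knowledge, neither (1) nor the duality that follows from it has appeared before.

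Section 2 treats lower point functions and sets up the method. Section 3 evaluates the six point function. Section 4 deals with its continuation, special limits and duality, and Section 5 with its singularities. Identities are derived where the integrals converge and are then continued analytically. Standard properties of ${}_2F_1$ are taken from [13].

## 2 Lower point functions of an RR field and open strings

Place the closed string at the centre of the unit disk and $N$ open strings at $e^{2i\theta_j}$. With $\theta_{ij}=\theta_j-\theta_i$ and $c_{ij}=2|\sin\theta_{ij}|$, define

$$\langle f\rangle=\int_{0=\theta_1<\dots<\theta_N<\pi}d\theta_2\cdots d\theta_N\,f\prod_{i<j}c_{ij}^{\,a_{ij}},\qquad I_N=\langle1\rangle,\qquad \omega_{ij}=a_{ij}\langle\cot\theta_{ij}\rangle=-\omega_{ji}.$$

By rotation invariance any one of the angles may be held fixed. Integrating a total derivative in $\theta_i$ gives

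$$\sum_{j\neq i}\omega_{ij}=0.\tag{2}$$

Let $\sigma_{ijl}=+1$ if $(i,j,l)$ is in cyclic order, and $-1$ otherwise. Then $\cot\theta_{ij}+\cot\theta_{jl}=2\sigma_{ijl}\,c_{il}/(c_{ij}c_{jl})$. Multiply this by $a_{jl}$, sum over $l\ne i,j$ and use (2). The result is

$$\omega_{ij}=\frac{a_{ij}}{\delta_j-1}\sum_{l\ne i,j}\sigma_{ijl}\,a_{jl}\,I_N(a+e_{il}-e_{ij}-e_{jl}),\tag{3}$$

where $e_{ij}$ shifts $a_{ij}$ by one.

To compute $I_N$, take vectors $\mathbf w_j\in\mathbb R^2$ with minors $\Delta_{ij}=\det(\mathbf w_i,\mathbf w_j)$, and consider

$$G=\int_{\Delta_{ij}>0\ (i<j)}\prod_j d^2\mathbf w_j\,e^{-|\mathbf w_j|^2}\prod_{i<j}\Delta_{ij}^{a_{ij}}.$$

Polar coordinates give $G=2\pi\,2^{-N-A}I_N\prod_j\Gamma(\delta_j)$.

On the other hand, the bivector $\Delta$ is the exterior product of two independent Gaussian vectors in $\mathbb R^N$. The group $O(N)$ is transitive on unit decomposable bivectors. Hence the direction of $\Delta$ is uniformly distributed and independent of $|\Delta|$. The norm $|\Delta|$ is the length of the first vector times the distance of the second from its line, so $|\Delta|^A$ has mean

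$$\frac{\Gamma(\frac{N+A}2)\Gamma(\frac{N-1+A}2)}{\Gamma(\frac N2)\Gamma(\frac{N-1}2)}=2^{-A}\,\frac{\Gamma(N-1+A)}{(N-2)!}.$$

The total Gaussian mass is $\pi^N$. Comparing the two evaluations of $G$ gives, for every $N$,

$$I_N=\frac{(2\pi)^{N-1}\,\Gamma(N-1+A)}{(N-2)!\,\prod_j\Gamma(\delta_j)}\,Z_N.\tag{4}$$

Here $Z_N$ is the average, over unit decomposable bivectors, of the function equal to $\prod\Delta_{ij}^{a_{ij}}$ when all minors are positive and to zero otherwise.

For $N=2,3$ every bivector is decomposable, so $Z_N$ is an elementary average over a sphere. We recover the known results

$$I_2(a)=\frac{\pi\,\Gamma(1+a)}{\Gamma(1+\frac a2)^2},\qquad I_3=\frac{2^{A-1}\sqrt\pi\,\Gamma(1+\frac A2)\prod\Gamma(\frac{1+a_{ij}}2)}{\prod\Gamma(\delta_j)}.\tag{5}$$

For $N=3$, (2) and (3) give $\omega_{12}=\omega_{23}=\omega_{31}=\Omega_3$, where

$$\Omega_3=\frac{2^{A}\sqrt\pi\,\Gamma(\frac{1+A}2)\prod\Gamma(1+\frac{a_{ij}}2)}{\prod\Gamma(\delta_j)}.\tag{6}$$

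Both $I_3$ and $\Omega_3$ are symmetric in their three arguments. From now on $N=4$ and $I=I_4$.

## 3 Exact $\langle V_{C^{-1}}V_{\phi^{-1}}V_{T^0}V_{T^0}V_{T^0}\rangle$ amplitude

We start from the correlator in Section 3 of [1], for the colour ordering $(1234)$. Write

$$\mathcal T(v_1,\dots,v_r)=\mathrm{Tr}\big(P_-H\!\!\!\!/\,M_p\,\Gamma(v_1,\dots,v_r,\xi)\big).$$

Here $H$ is the RR field strength, $P_-$ the chiral projector and $M_p$ the reflection matrix of the brane. The symbol $\Gamma(\cdots)$ is the antisymmetrised product of gamma matrices contracted with the listed vectors.

With $(x_1,x_3,x_4)=(0,1,\infty)$ and the closed string at $z=x+iy$, the amplitude is, up to normalisation and the Chan-Paton trace,

$$\int_0^1dx_2\int_{y>0}dx\,dy\;x_2^{a_{12}}(1-x_2)^{a_{23}}\,|z|^{-2\delta_1}|x_2-z|^{-2\delta_2}|1-z|^{-2\delta_3}(2y)^{A+2}\,\mathcal K,\tag{7}$$

$$\mathcal K=\mathcal T(k_4,k_3,k_2)-\tfrac i4\big[a_{23}C_{23}\mathcal T(k_4)-a_{24}C_{24}\mathcal T(k_3)+a_{34}C_{34}\mathcal T(k_2)\big],$$

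where $C_{ij}=[(x_i-x)(x_j-x)+y^2]/[y(x_j-x_i)]$.

Before gauge fixing, the measure in (7) is

$$\frac{dx\,dy}{4y^2}\prod_j dx_j\Big(\frac{2y}{|x_j-z|^2}\Big)^{\delta_j}\prod_{i<j}|x_i-x_j|^{a_{ij}}.$$

Put $x_j=x-y\cot\theta_j$. Then $C_{ij}=\cot\theta_{ij}$, and the measure becomes $4y^{-2}dx\,dy\prod d\theta_j\prod c_{ij}^{a_{ij}}$. The Haar measure $dx_1dx_3dx_4/|x_{13}x_{14}x_{34}|$ of the conformal group equals $y^{-2}dx\,dy\,d\theta_1$. Thus (7) is $4\langle\mathcal K\rangle$, and by (2) the amplitude is

$$\mathcal A\propto I\,\mathcal T(k_4,k_3,k_2)-\tfrac i4\,\mathcal T\big(\omega_{34}(k_2+k_3+k_4)-\omega_{41}k_3-\omega_{13}k_4\big).\tag{8}$$

The two terms couple to $C_{p-2}$ and $C_p$ respectively. By (3), it remains only to find $I$.

A bivector in $\mathbb R^4$ is decomposable exactly when

$$Q=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}-\Delta_{13}\Delta_{24}=0.$$

The measure $d^6\Delta\,\delta(Q)$ is $O(4)$ invariant and homogeneous of degree four. Its Gaussian mass is

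$$\int d^6\Delta\,\delta(Q)\,e^{-|\Delta|^2}=\int\frac{dt}{\pi}\,\frac{\pi^3}{(1+t^2)^{3/2}}=2\pi^2.$$

Separating the radial integral, we therefore have

$$W\equiv\int_{\mathbb R_+^6}d^6\Delta\,\delta(Q)\,e^{-|\Delta|^2}\prod\Delta_{ij}^{a_{ij}}=2\pi^2\,\Gamma(2+\tfrac A2)\,Z_4.\tag{9}$$

Each minor appears in just one term of $Q$. Inserting $\delta(Q)=\int\frac{dt}\pi e^{-2itQ}$ thus factorises the integral:

$$W=\int_{-\infty}^{\infty}\frac{dt}{\pi}\,f_{a_{12},a_{34}}(it)\,f_{a_{14},a_{23}}(it)\,f_{a_{13},a_{24}}(-it),$$

$$f_{a,b}(\rho)=\int_0^\infty\!\!\int_0^\infty dx\,dy\;x^ay^b\,e^{-x^2-y^2-2\rho xy}.\tag{10}$$

For $\mathrm{Re}\,a_{ij}>0$ this step is Plancherel's theorem for the bounded, integrable densities of the three products $xy$.

At $\rho=1$ the exponent in (10) is a perfect square. A Beta integral and the duplication formula give

$$f_{a,b}(1)=\frac{\sqrt\pi\,\Gamma(1+a)\Gamma(1+b)}{2^{a+b+2}\,\Gamma(\frac{3+a+b}2)}.$$

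Expanding in $z=(1-\rho)/2$, we find

$$f_{a,b}(\rho)=\sum_n\frac{(4z)^n}{n!}f_{a+n,b+n}(1)=\sqrt\pi\,2^{-a-b-2}F_{a,b}(z).$$

Hence $W=\pi^{3/2}2^{-A-4}J$. Substituting this in (9), (4) and (3), we obtain our main result:

$$\boxed{\;I=\frac{\pi^2\,\Gamma(\frac{3+A}2)}{2\prod_l\Gamma(\delta_l)}\,J(a),\qquad \omega_{ij}=\frac{\pi^2\,\Gamma(1+\frac A2)}{2\prod_l\Gamma(\delta_l)}\sum_{l\ne i,j}\sigma_{ijl}\,a_{ij}a_{jl}\,J(a+e_{il}-e_{ij}-e_{jl})\;}\tag{11}$$

Equations (1), (8) and (11) give the amplitude with no restriction on the kinematics.

The result is not tied to these external states. Take any NS-NS or RR state at the centre and any four NS open strings on coincident branes in flat space. Wick's theorem gives $\langle f\rangle$, where $f$ is a rotation invariant polynomial in $e^{\pm i\theta_j}$ and $1/\sin\theta_{ij}$. It is therefore a polynomial in $\cos\theta_{ij}$ and $c_{ij}^{\pm1}$. The law of cosines for the inscribed triangle $(ijl)$ reads

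$$\cos\theta_{ij}=\pm\frac{c_{il}^2+c_{jl}^2-c_{ij}^2}{2c_{il}c_{jl}},$$

with the minus sign when $l$ lies between $i$ and $j$. So $f$ is a Laurent polynomial in the $c_{ij}$. **Every such amplitude is a finite combination of the functions $I(a+n)$ with $n\in\mathbb Z^6$.** This includes the amplitudes of [5] and [6].

## 4 Special limits and a hidden duality

We first continue $J$ to all kinematics. Let $\nu=\frac12(1-a_{13}-a_{24})$. The first two factors in (1) are analytic for $\mathrm{Re}\,z<1$. The third has a cut along $z=-x<0$, with discontinuity $2\pi iD(x)$, where

$$D(x)=\frac{x^{\nu-1}}{\Gamma(\nu)}\,{}_2F_1\!\left(\tfrac{1+a_{13}-a_{24}}2,\tfrac{1+a_{24}-a_{13}}2;\nu;-x\right).$$

For $0<\mathrm{Re}\,a_{ij}<\frac12$ the integrand is $O(|z|^{-3})$ at infinity and integrable at $z=0$. We may thus fold the contour onto the cut:

$$J=\int_0^\infty dx\,F_{a_{12},a_{34}}(-x)\,F_{a_{14},a_{23}}(-x)\,D(x).\tag{12}$$

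As a check, set $a=0$ and $x=\sinh^2\eta$. Then $J=32\pi^{-3/2}\int_0^\infty\eta^2d\eta/\sinh^22\eta=\frac23\sqrt\pi$. This gives $I=\pi^3/6$, the volume of the integration simplex.

For $x<1$ the integrand of (12) is $\sum_n d_nx^{\nu+n-1}$, where the $d_n$ come from multiplying three Gauss series. For $\rho=1+2x>1$ the connection formula at infinity gives

$$F_{a,b}(-x)=\frac{2^b}{\sqrt\pi}\sum_{m\ge0}\frac{(-1)^m\,\Gamma(1+a+2m)\,\Gamma(\frac{b-a}2-m)}{4^m\,m!}\,\rho^{-1-a-2m}+(a\leftrightarrow b).$$

Taking the discontinuity shows that $D$ has the same expansion, with $\Gamma(1+a+2m)$ replaced by $1/\Gamma(-a-2m)$.

The product has eight branches. A branch is a choice of $\alpha_1\in\{a_{12},a_{34}\}$, $\alpha_2\in\{a_{14},a_{23}\}$ and $\alpha_3\in\{a_{13},a_{24}\}$. Call the other member of each pair $\beta_l$, and put $\kappa_\alpha=1+\frac12\sum_l\alpha_l$. The eight numbers $\kappa_\alpha$ are precisely the four $\delta_j$ and the four $\tau_j$.

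Splitting (12) at $x=\frac12$ and integrating term by term, we get

$$J=\sum_{n\ge0}\frac{d_n\,2^{-\nu-n}}{\nu+n}+\sum_\alpha\sum_{m\ge0}\frac{R_m(\alpha)\,4^{-\kappa_\alpha-m}}{\kappa_\alpha+m},\tag{13}$$

$$R_m(\alpha)=\frac{(-1)^m2^{\beta_1+\beta_2+\beta_3}}{4^{m+1}\pi^{3/2}}\sum_{m_1+m_2+m_3=m}\frac{\Gamma(1+\alpha_1+2m_1)\Gamma(1+\alpha_2+2m_2)}{\Gamma(-\alpha_3-2m_3)}\prod_{l=1}^3\frac{\Gamma(\frac{\beta_l-\alpha_l}2-m_l)}{m_l!}.$$

The two series converge geometrically, at rates $\frac12$ and $\frac14$, for all complex $a_{ij}$ away from the poles of their terms.

We can now read off the poles. Let $P=\Gamma(1+a_{12})\Gamma(1+a_{23})\Gamma(1+a_{34})\Gamma(1+a_{14})$.

* The first series divided by $P$ is entire. Indeed, each term of $d_n$ contains a factor $1/\Gamma(\nu+n')$ with $n'\le n$, which cancels the pole of $1/(\nu+n)$.
* The second series divided by $P$ has at most simple poles at $\kappa_\alpha=-m$, and apparent poles at $\beta_l-\alpha_l\in2\mathbb Z$. Each of the latter hyperplanes meets the region $\mathrm{Re}\,a_{ij}>0$, where $J$ is holomorphic by (11). These poles therefore cancel between branches.

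Hence $J/[P\prod_j\Gamma(\delta_j)\Gamma(\tau_j)]$ is entire, and (11) gives

$$\begin{aligned}I&=\Gamma(\tfrac{3+A}2)\,P\prod_j\Gamma(\tau_j)\times\text{entire},\\ \omega_{ij}&=\Gamma(1+\tfrac A2)\,P\,\Gamma(\tau_i+\tfrac12)\Gamma(\tau_j+\tfrac12)\prod_{l\ne i,j}\Gamma(\tau_l-\tfrac12)\times\text{entire}.\end{aligned}\tag{14}$$

For the second line, the individual terms in (11) allow further poles at $\delta_j=1$ and $\tau_i=\frac12$. These are absent, since the formula for $\omega_{ji}=-\omega_{ij}$ does not have them.

At $\delta_j=-m$ a pole of $J$ meets a zero of $1/\Gamma(\delta_j)$. Taking $\alpha$ to be the three exponents that carry the label $j$, we find

$$I\big|_{\delta_j=-m}=\frac{(-1)^m\,m!\,\pi^2\,\Gamma(\frac{3+A}2)}{2\prod_{l\ne j}\Gamma(\delta_l)}\,R_m(\alpha),\qquad m=0,1,2,\dots\tag{15}$$

The shifts in (11) change the $\delta_j$ by integers, so the $\omega_{ij}$ become finite sums as well. **The amplitude is thus a finite sum of Gamma functions whenever $4k_j\cdot p=1+2m$ for a tachyon, or $2k_1\cdot p=1+m$ for the scalar.** For $j=2$ and $m=0$, (15) is $\frac{\sqrt\pi}{8}M_1M_2$, where $M_1,M_2$ are the functions of [1].

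This first case can be checked independently. At $\delta_2=0$ the $\theta_2$ integral is conformal:

$$\int d\theta_2\,c_{12}^{a_{12}}c_{23}^{a_{23}}c_{24}^{a_{24}}=\tfrac12B\,c_{13}^{-1-a_{24}}c_{14}^{-1-a_{23}}c_{34}^{-1-a_{12}},\qquad B=\frac{\Gamma(1+a_{12})\Gamma(1+a_{23})}{\Gamma(-a_{24})}.$$

Define $X=2\tau_1-1$, $Y=2\tau_4-1$ and $Z=2\tau_3-1$. On $\delta_2=0$ these are the exponents of the remaining three point integral, so

$$I=\tfrac12B\,I_3(X,Y,Z),\qquad(\omega_{34},\omega_{13},\omega_{41})=\tfrac12B\,\Omega_3(X,Y,Z)\Big(\frac{a_{34}}X,\frac{a_{13}}Y,\frac{a_{14}}Z\Big).\tag{16}$$

The first formula agrees with (15).

We turn to the duality. Since $F_{a,b}=F_{b,a}$, the function $J$ is invariant under exchanging the members of each pair separately. Let $\tilde a$ be obtained from $a$ by the single exchange $a_{13}\leftrightarrow a_{24}$, which is not a relabelling of the strings. It turns $\delta_j$ into $\tau_{j+2}$, with indices taken modulo four. Therefore

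$$\boxed{\;I(a)\prod_j\Gamma(\delta_j)=I(\tilde a)\prod_j\Gamma(\tau_j)\;}\tag{17}$$

This enlarges the dihedral symmetry of order 8 to a group of order 16. Geometrically it is the map from a plane in $\mathbb R^4$ to its orthogonal complement, combined with a relabelling. It takes the special limits $\delta_j=-m$ to the three-particle poles $\tau_{j+2}=-m$, whose residues are given by the same $R_m$. In particular, the function $M_1M_2$ of [1] is, up to the Gamma factors in (17), a factorisation residue at the dual kinematics.

As a test, take $a_{12}=a_{13}=a_{14}=b$ and the other exponents zero. Then $I(a)=I_2(b)^3/6$ and $I(\tilde a)=\frac\pi3I_3(b,b,b)$, and (5) confirms (17).

Finally we ask whether a formula like (15) could hold at all kinematics. Suppose that $I=\sum_rH_r$ is a finite sum, with each $H_r$ of the form $q(a)\,2^{\ell_0(a)}\prod_i\Gamma(\ell_i(a))^{\pm1}$. Here $q$ is a rational function and the $\ell_i$ are affine functions with rational slopes. Restrict to the ray $a=a^{(0)}+nL\mu$, where $a^{(0)}$ is generic and positive, the integer $L$ clears all denominators, and

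$$\mu_{12}=\mu_{34}=\mu_{23}=1,\qquad\mu_{13}=\mu_{24}=2,\qquad\mu_{14}=3.$$

Each ratio $H_r(n+1)/H_r(n)$ is then rational in $n$, with a leading coefficient $z_r\in\mathbb Q$. Merge any terms whose quotient is rational in $n$.

A first order difference operator with rational coefficients removes any one term and multiplies each of the others by a nonzero rational function. By iteration, each $H_r(n)$ is a combination of finitely many shifts of $I$, with coefficients rational in $n$. So no term has a larger exponential growth rate than $I$, and at least one has the same rate. Laplace's method gives $I^{1/n}\to M^L$, where $M=\max\prod c_{ij}^{\mu_{ij}}$. Hence $M^L=|z_r|$ must be rational.

The logarithm of this product is strictly concave in the angles. Its maximum is thus unique, and by symmetry it has $\theta_{12}=\theta_{34}$. With $x=\cot\theta_{12}$ and $y=\cot\theta_{13}$, where $x>|y|$, the stationarity conditions are

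$$(x+2y)(x+y)=3(1-xy),\qquad(x-2y)(x-y)=1+xy.$$

They give $xy=\frac15$, $x^2=\frac{9+\sqrt{73}}{10}$ and $y^2=\frac{9-\sqrt{73}}{20}$. Therefore

$$2^{-10}M=\frac{(x^2-y^2)(x+y)^2}{(1+x^2)^3(1+y^2)^4}=4\cdot10^5\,\frac{(9+3\sqrt{73})(35+\sqrt{73})}{(19+\sqrt{73})^3(29-\sqrt{73})^4}.$$

This number is about $0.16$, while its conjugate in $\mathbb Q(\sqrt{73})$ is about $-0.08$. Their moduli differ, so no positive integer power of $M$ is rational, which is a contradiction. **At general kinematics $I$ is not a finite sum of such Gamma function products.**

## 5 Bulk singularity structures

Up to a constant, $\mathcal T(v_1,\dots,v_r)$ is the top world volume component of $v_1\wedge\dots\wedge v_r\wedge\iota_\xi H$. The Bianchi identity $p\wedge H=0$ implies $p_\parallel\wedge\iota_\xi H=(p\cdot\xi)H$ on the brane.

If we eliminate $k_2$ from (8) by $k_2+k_3+k_4=-k_1-p_\parallel$, terms proportional to $p\cdot\xi$ appear. These are the bulk terms of [1]. Their exact coefficients are $I$ for $C_{p-2}$ and $\omega_{34}$ for $C_p$. The bulk singularities are therefore the poles of these two functions, which are listed in (14).

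We now expand around the point chosen in [1], without imposing the soft limit. Put

$$a_{1j}=\epsilon_{1j},\quad a_{23}=-1+\epsilon_{23},\quad a_{24}=-1+\epsilon_{24},\quad a_{34}=1+\epsilon_{34},\qquad E=\sum_{i<j}\epsilon_{ij}.$$

Four channels become on shell at $\epsilon=0$:

$$\begin{aligned}\epsilon_{23}&=2(k_2+k_3)^2&&\text{(gauge field)},\\ X&=\epsilon_{23}+\epsilon_{24}+\epsilon_{34}=2(k_2+k_3+k_4)^2-\tfrac12&&\text{(tachyon)},\\ Y&=\epsilon_{12}+\epsilon_{13}+\epsilon_{23}=2(k_1+k_2+k_3)^2&&\text{(scalar)},\\ Z&=\epsilon_{12}+\epsilon_{14}+\epsilon_{24}=2(k_4+k_1+k_2)^2&&\text{(scalar)}.\end{aligned}$$

By (14), the functions $\epsilon_{23}I$, $\epsilon_{23}X\omega_{34}$, $\epsilon_{23}Y\omega_{13}/a_{13}$ and $\epsilon_{23}Z\omega_{41}$ are holomorphic near $\epsilon=0$. The factor $a_{13}$ can be divided out because it is explicit in (11) and does not occur in $P$.

The gauge pole comes from $\theta_{23}\to0$, where $\int d\theta\,(2\theta)^{a_{23}}\to1/(2\epsilon_{23})$. What remains is a three point integral with exponents $(X,Y,\epsilon_{14})$:

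$$(I,\ \omega_{34},\ \omega_{13},\ \omega_{41})\ \to\ \frac1{2\epsilon_{23}}\Big(I_3,\ \frac{a_{34}}X\Omega_3,\ \frac{a_{13}}Y\Omega_3,\ \Omega_3\Big).\tag{18}$$

When three points approach each other, the scale of the cluster gives the pole and its shape gives a Beta function. The position of the cluster gives $I_2(E)$. We find

$$\begin{aligned}X\to0:&\quad\omega_{34}\to\frac{I_2(E)}{2X}\,\frac{\Gamma(1+a_{23})\Gamma(1+a_{34})}{\Gamma(-a_{24})},\\ Y\to0:&\quad\omega_{13}\to-\frac{I_2(E)}{2Y}\,\frac{\Gamma(1+a_{12})\Gamma(1+a_{23})}{\Gamma(-a_{13})},\\ Z\to0:&\quad\omega_{41}\to\frac{I_2(E)}{2Z}\,\frac{\Gamma(1+a_{14})\Gamma(1+a_{12})}{\Gamma(-a_{24})}.\end{aligned}\tag{19}$$

Equations (18) and (19) give all singularities at this point to all orders in $\alpha'$.

They include a scalar pole in $Y$ and an overlapping pole $1/(\epsilon_{23}Y)$. The latter describes $T_2T_3\to A$, followed by $A\phi_1\to\phi$ and the RR coupling of $\phi$ and $T_4$. Neither is among the singularities identified in [1]. In the soft limit $Y$ reduces to $2(r-s-\frac14)$, which disguises this channel.

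The regular terms follow to any order from (11) and (13). For $I$ there is a simpler series. In (12) put $x=y/(1-y)$ and apply Pfaff's transformation to each factor. The integrand becomes $y^{\nu-1}(1-y)^{2\delta_2-1}$ times Gamma factors times

$$\begin{aligned}\sum_nh_ny^n={}&{}_2F_1\!\left(1+a_{12},\tfrac{1+a_{12}-a_{34}}2;\tfrac{3+a_{12}+a_{34}}2;y\right){}_2F_1\!\left(1+a_{23},\tfrac{1+a_{23}-a_{14}}2;\tfrac{3+a_{14}+a_{23}}2;y\right)\\&\times{}_2F_1\!\left(-a_{13},\tfrac{1+a_{24}-a_{13}}2;\nu;y\right).\end{aligned}$$

Integrating term by term gives

$$I=\frac{\pi^2\,P\,\Gamma(\frac{3+A}2)\,\Gamma(2\delta_2)}{2\prod_j\Gamma(\delta_j)\;\Gamma(\frac{3+a_{12}+a_{34}}2)\Gamma(\frac{3+a_{14}+a_{23}}2)\Gamma(\nu+2\delta_2)}\sum_{n\ge0}h_n\frac{(\nu)_n}{(\nu+2\delta_2)_n}.\tag{20}$$

Near $\epsilon=0$ the terms are $O(n^{-3/2})$ uniformly, so (20) may be Taylor expanded term by term. When only $\epsilon_{23}=\epsilon$ is nonzero, it reads

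$$I=\frac{\pi\,I_2(\epsilon)}{4\epsilon}\sum_{n\ge0}\frac{\epsilon^2}{(n+\epsilon)(2n+\epsilon)}=\frac{\pi^2}{4\epsilon}\Big[1+\tfrac34\zeta(2)\epsilon^2+\dots\Big].\tag{21}$$

The first orders can be found with little computation. The restrictions of a holomorphic function to $k$ distinct hyperplanes through the origin fix its Taylor polynomial through degree $k-1$.

* For $\omega_{34}$ and $\omega_{13}$, equations (16), (18) and (19) supply three hyperplanes.
* For $\omega_{41}$ there is a fourth, $a_{14}=0$. On it the points 4 and 1 merge, and $\omega_{41}=\frac12(\epsilon_{23}^{-1}+Z^{-1})\,\Omega_3(\epsilon_{23},Z,\epsilon_{13}+\epsilon_{34})$.
* For $I$, equations (16) and (18) leave a multiple of $\epsilon_{23}\delta_2$ undetermined at second order, and (21) fixes it.

From (5) and (6), through second order in the exponents,

$$\frac{2I_3}{\pi^2}=1+\frac{\zeta(2)}4\sum a_{ij}^2,\qquad\frac{\Omega_3}\pi=1+\frac{\zeta(2)}4\Big(\sum a_{ij}\Big)^2,\qquad\frac{I_2(a)}\pi=1+\frac{\zeta(2)}4a^2.$$

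Together with $\Gamma(1+x)\Gamma(1+y)/\Gamma(1+x+y)=1-\zeta(2)xy+\dots$, these yield

$$\begin{aligned}I&=\frac{\pi^2}{4\epsilon_{23}}\Big[1+\frac{\zeta(2)}4\big(X^2+Y^2+(\epsilon_{14}-\epsilon_{23})^2-4\epsilon_{12}\epsilon_{23}\big)+O(\epsilon^3)\Big],\\ \omega_{34}&=\frac{\pi\,a_{34}}{2\epsilon_{23}X}\Big[1+\zeta(2)\Big(\frac{E^2}4+\epsilon_{23}(\epsilon_{23}+\epsilon_{24})\Big)+O(\epsilon^3)\Big],\\ \omega_{13}&=\frac{\pi\,\epsilon_{13}}{2\epsilon_{23}Y}\Big[1+\zeta(2)\Big(\frac{E^2}4-\epsilon_{12}\epsilon_{23}\Big)+O(\epsilon^3)\Big],\\ \omega_{41}&=\frac{\pi}{2\epsilon_{23}Z}\Big[(\epsilon_{23}+Z)\Big(1+\frac{\zeta(2)}4E^2\Big)-\zeta(2)\,\epsilon_{12}\epsilon_{14}\epsilon_{23}+O(\epsilon^4)\Big].\end{aligned}\tag{22}$$

The first line already contains a contact term, proportional to $\delta_2$, that neither the soft limit nor the gauge pole can detect.

We have worked throughout with the on-shell amplitude, and have not constructed an off-shell action that generates (22). Formula (4) holds for any number of open strings. From $N=5$ on, however, the Grassmannian is no longer a single quadric, and a reduction like (1) remains to be found.

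## References

[1] E. Hatefi and P. Vasko, *On special limit of non-supersymmetric effective actions of type II string theory*, arXiv:1801.10126.

[2] A. Sen, *Tachyon dynamics in open string theory*, hep-th/0410103.

[3] C. Kennedy and A. Wilkins, hep-th/9905195; P. Kraus and F. Larsen, hep-th/0012198.

[4] A. Fotopoulos, hep-th/0104146; M. R. Garousi and E. Hatefi, *More on WZ action of non-BPS branes*, arXiv:0812.4216.

[5] E. Hatefi, *Highly symmetric D-brane-anti-D-brane effective actions*, arXiv:1707.06609.

[6] R. Antonelli, I. Basile and E. Hatefi, *On all-order higher-point D$p$–$\overline{\mathrm Dp}$ effective actions*, arXiv:1903.07540.

[7] S. Stieberger, *Open & closed vs. pure open string disk amplitudes*, arXiv:0907.2211; S. Stieberger and T. R. Taylor, *Disk scattering of open and closed strings (I)*, arXiv:1510.01774.

[8] D. Oprisa and S. Stieberger, *Six gluon open superstring disk amplitude, multiple hypergeometric series and Euler-Zagier sums*, hep-th/0509042.

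[9] M. R. Garousi, *The $\alpha'$-expansion of tachyonic S-matrix elements*, arXiv:2612.28025.

[10] J. Bernstein and A. Reznikov, *Estimates of automorphic functions*, Moscow Math. J. 4 (2004) 19; see also J.-L. Clerc, T. Kobayashi, B. Ørsted and M. Pevzner, *Generalized Bernstein–Reznikov integrals*, arXiv:0906.2874.

[11] J.-C. Hausmann and A. Knutson, *Polygon spaces and Grassmannians*, dg-ga/9602012; J. Cantarella, T. Needham, C. Shonkwiler and G. Stewart, *Random triangles and polygons in the plane*, arXiv:1702.01027.

[12] N. Arkani-Hamed, S. He and T. Lam, *Stringy canonical forms*, arXiv:1912.08707.

[13] *NIST Digital Library of Mathematical Functions*, §§15.2 and 15.8.
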